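\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\ch}{char}
\newcommand{\kqx}{k_{\mathbf q}[\underline{x}]}

\begin{document}
\title[Modular invariants of quantum polynomial rings]
{Invariants of quantum polynomial rings\\ under modular group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\setcounter{section}{-1}
\section{Introduction}
\label{sec0}

Fix a field $k$, of any characteristic, and let $G$ be a finite group
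of graded automorphisms of a quantum polynomial ring $A$ of dimension
$n$. The basic example of such a ring is the skew polynomial ring
$\kqx$, which has generators $x_1,\ldots,x_n$ and relations
\begin{equation}
\label{E0.0.1}\tag{E0.0.1}
x_ix_j=q_{ij}x_jx_i,
\end{equation}
where $q_{ij}\in k^\times$ and $q_{ii}=q_{ij}q_{ji}=1$. Write
$\beta(A^G)$ for the least $N$ such that the fixed subring $A^G$ is
generated in degrees at most $N$. This paper is about the size of
$\beta(A^G)$ in the \emph{modular} case, where $\ch k$ divides $|G|$.

For the commutative polynomial ring the situation is well understood.
Noether proved that $A^G$ is finitely generated over every field
\cite{No}. When $|G|\neq 0$ in $k$ one has $\beta(A^G)\leq |G|$
\cite{Fl,Fo}. In the modular case Richman showed that $\beta(A^G)$ can
grow linearly with $n$ \cite{Ri}, and Symonds \cite{Sy1} proved that
\begin{equation}
\label{E0.0.2}\tag{E0.0.2}
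\beta(A^G)\leq n(|G|-1)\qquad\text{for } n\geq 2,\ |G|\geq 2,
\end{equation}
by showing that $A^G$ has Castelnuovo--Mumford regularity at most zero.

The corresponding noncommutative results rely on averaging over the
group. When $|G|\neq 0$ in $k$, finite generation is a theorem of
Montgomery and Small \cite{MS}. Under the same hypothesis Kirkman,
Kuzmanovich and Zhang bounded $\beta(A^G)$ in terms of a regular
subalgebra of $A^G$ \cite[Section 2]{KKZ2}, and Kirkman, Won and Zhang
proved $\beta(A^G)\leq 2|G|+n$ for the $(-1)$-skew polynomial ring
\cite[Corollary 3.12]{KWZ}. The last-named authors asked what bounds
hold when the acting Hopf algebra is not semisimple, the first case
being a modular group algebra \cite[Question 6.5]{KWZ}. Some
non-semisimple actions in low dimension are worked out in \cite{CWZ}.

We answer this question for group algebras acting on two classes of
rings, and the two answers are very different. The theorems of Noether
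and Symonds extend to every skew polynomial ring: for all $\mathbf q$,
$G$ and $k$, the ring $\kqx^G$ is noetherian and satisfies
\eqref{E0.0.2}, except that $|G|$ is replaced by $\frac32|G|$ when some
$q_{ij}$ equals $-1$ [Theorem \ref{thm2.6}]. Some exception is
necessary [Example \ref{ex2.7}]. The $q_{ij}$ need not be roots of
unity, so even finite generation cannot be deduced from the center.

For quantum polynomial rings in general, no bound resembling
\eqref{E0.0.2} holds. Every group whose order is divisible by
$p=\ch k$ acts on Koszul quantum polynomial rings in such a way that
$\beta(A^G)$ is doubly exponential in $n$ [Theorem \ref{thm3.4}]. When
$p=2$ this happens for an involution that permutes the variables
[Example \ref{ex3.5}]. The regularity of these fixed subrings is also
at least doubly exponential [Corollary \ref{cor4.4}]. The algebras in
question are finite modules over central elements of degree $p$, and
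for quantum polynomial rings that are finite over central elements of
bounded degree we prove an upper bound of the same doubly exponential
type [Theorem \ref{thm4.3}]. We do not know whether $A^G$ is finitely
generated for quantum polynomial rings outside these two classes
[Question \ref{que4.6}].

In the table below $G$ is fixed, $p$ divides $|G|$, and $D\geq p$ is
fixed. The last row records how the largest value of $\beta(A^G)$ grows
with $n$. The first column is classical.

\medskip
\begin{center}
\renewcommand{\arraystretch}{1.7}
\begin{tabular}{|c|c|c|c|}\hline
 & $A$ commutative & $A=\kqx$ & central degree $\leq D$\\ \hline
$A^G$ noetherian & Yes & Yes & Yes\\ \hline
Bound for $\beta(A^G)$ & $n(|G|-1)$ & $n(\frac32|G|-1)$ &
$((D|G|)!)^{(n+1)2^{n+1}}$\\ \hline
Worst case & $\Theta(n)$ & $\Theta(n)$ & $2^{2^{\Theta(n)}}$\\ \hline
\end{tabular}
\end{center}
\medskip

\section{Definitions and preliminary results}
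\label{sec1}

Our algebras are connected graded, that is, $\mathbb N$-graded with
degree zero part $k$. We write $B_+$ for the ideal of elements of
positive degree in $B$, and $\Aut(B)$ for the group of graded algebra
automorphisms.

\begin{definition}
\label{def1.1}
Let $A$ be a noetherian connected graded algebra.
\begin{enumerate}
\item
$A$ is \emph{AS Gorenstein} of dimension $n$ if, on each side, it has
injective dimension $n$ and $\Ext^*_A(k,A)$ is one-dimensional and
concentrated in cohomological degree $n$. It is \emph{AS regular} if
its global and Gelfand--Kirillov dimensions are finite as well.
\item
A \emph{quantum polynomial ring} of dimension $n$ is a noetherian AS
regular domain of dimension $n$ with Hilbert series $(1-t)^{-n}$.
\item
$A$ has \emph{central degree at most $D$} if it is a finitely generated
module over a subalgebra generated by central homogeneous elements of
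degree at most $D$.
\end{enumerate}
\end{definition}

A graded iterated Ore extension of $k$ in $n$ variables of degree one,
with bijective twisting maps, is a quantum polynomial ring (see
\cite{AST} for regularity). It is Koszul because its relations are
quadratic and the ordered monomials form a basis.

The number $\beta(B)$ is the top degree of $B_+/B_+^2$. It does not
increase on passing to a graded factor ring. If $B$ is generated in
degrees at most $N$ as a left module over a graded subalgebra $C$, then
\begin{equation}
\label{E1.1.1}\tag{E1.1.1}
\beta(B)\leq\max\{\beta(C),N\}.
\end{equation}
For a field extension $k\subset k'$ we have
$(A\otimes k')^G=A^G\otimes k'$. Degrees of minimal algebra and module
generators are unchanged by the extension, and the noetherian property
descends along it. So in proving upper bounds we may assume that $k$ is
infinite.

Let $C=k[f_1,\ldots,f_r]$ be a commutative polynomial ring with
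generators of positive degree. The \emph{regularity} of a finitely
generated graded $C$-module $N$ is
\[
\reg N=\sup\{i+j\mid H^i_{C_+}(N)_j\neq 0\}.
\]
We need Symonds's theorem for covariants, and not only for invariants.

\begin{theorem}[Symonds]
\label{thm1.2}
Let $C$ be as above.
\begin{enumerate}
\item \cite[Section 1]{Sy1}
A finitely generated graded $C$-module $N$ is generated in degrees at
most $\reg N+\sum_i(\deg f_i-1)$.
\item \cite{Sy2}, \cite[Section 4]{Sy3}
Let a finite group $H$ act linearly on a commutative polynomial ring
$S$ generated in degree one. Suppose that $C\subset S^H$ and that $S$
is finite over $C$. Then $\reg\Hom_{kH}(W,S)\leq 0$ for every finite
dimensional $kH$-module $W$, placed in degree zero.
\end{enumerate}
\end{theorem}

We restate this as the existence of a splitting, since splittings can
be multiplied together.

\begin{lemma}
\label{lem1.3}
In the setting of Theorem \ref{thm1.2}(2), suppose that each $f_i$ has
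degree $d$, and let $X=S_{\leq r(d-1)}$. Then the multiplication map
$C\otimes X\to S$ has a degree preserving $kH$-linear section.
\end{lemma}

\begin{proof}
Fix a degree $a$ and let $W$ be the $kH$-module $S_a$. By Theorem
\ref{thm1.2}, the $C$-module $\Hom_{kH}(W,S)$ is generated in degrees
at most $r(d-1)$. The inclusion $W\to S$ is an element of degree $a$ in
this module, so it equals $\sum_\nu c_\nu\phi_\nu$ for homogeneous
$c_\nu\in C$ and $\phi_\nu\in\Hom_{kH}(W,X)$ whose degrees add up to
$a$. The map $w\mapsto\sum_\nu c_\nu\otimes\phi_\nu(w)$ is a section in
degree $a$.
\end{proof}

\section{Invariants of skew polynomial rings}
\label{sec2}

In this section $A=\kqx$ and $G$ is a finite subgroup of $\Aut(A)$.
Until Theorem \ref{thm2.6} the field $k$ is infinite. We use Lemma
\ref{lem1.3} to pass from the given action to a permutation action with
coefficients in a finite dimensional module, and then treat the
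permutation action by leading terms.

Say that $i$ and $j$ lie in the same \emph{block} if $q_{il}=q_{jl}$
for all $l$. Number the blocks $1,\ldots,r$. For a block $b$ let $V_b$
be the span of its variables, let $n_b=\dim V_b$, and let $S_b$ be the
subalgebra generated by $V_b$. Each $S_b$ is a commutative polynomial
ring, and multiplication $S_1\otimes\cdots\otimes S_r\to A$ is
bijective. The algebra $A$ is $\mathbb Z^r$-graded by the degrees in
the blocks. Writing $|u|$ for this multidegree, we have
\begin{equation}
\label{E2.0.1}\tag{E2.0.1}
uv=\chi(|u|,|v|)\,vu,
\end{equation}
where $\chi$ is the bicharacter of $\mathbb Z^r$ whose value
$\chi(b,c)$ on the basis vectors $b,c$ is $q_{ij}$ for $i\in b$ and
$j\in c$.

The first lemma is known in characteristic zero
\cite[Lemma 3.5]{KKZ1}. We give a proof valid over any field.

\begin{lemma}
\label{lem2.1}
Each $g\in\Aut(A)$ permutes the spaces $V_b$, and the resulting
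permutation of the blocks preserves $\chi$.
\end{lemma}

\begin{proof}
Every element of $V_b$ is normal. Conversely let $v=\sum_ic_ix_i\neq 0$
be normal. Fix $l$ and write $vx_l=wv$ with $w\in A_1$. Since $A$ is a
$\mathbb Z^n$-graded domain, the degree in each variable is additive on
products. Hence $w$ involves no $x_j$ with $j\neq l$, say $w=\xi x_l$.
Then $\sum_ic_i(q_{il}-\xi)x_lx_i=0$, so $q_{il}=\xi$ whenever
$c_i\neq 0$. As $l$ was arbitrary, $v$ lies in some $V_b$.

A sum of nonzero vectors from two different $V_b$ is therefore not
normal. So the $V_b$ are the maximal subspaces of $A_1$ consisting of
normal elements, and $g$ permutes them. Applying $g$ to \eqref{E2.0.1}
gives $\chi(gb,gc)=\chi(b,c)$.
\end{proof}

Let $G_b$ be the stabilizer of the block $b$, and let $d_b=|G_b|$.
Choose one block $b$ in each $G$-orbit. By Dade's construction (see
\cite{DK}), the products $\prod_{h\in G_b}hv$ for $n_b$ general linear
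forms $v\in V_b$ form a system of parameters
\[
f_{b,1},\ldots,f_{b,n_b}\in S_b^{G_b}
\]
of $S_b$, all of degree $d_b$. Let $P_b$ be the subalgebra they
generate, let $X_b=(S_b)_{\leq n_b(d_b-1)}$, and let
$s_b:S_b\to P_b\otimes X_b$ be a section given by Lemma \ref{lem1.3}.
Transport these choices to the other blocks by
\[
f_{gb,j}=gf_{b,j},\quad P_{gb}=gP_b,\quad X_{gb}=gX_b,\quad
s_{gb}=(g\otimes g)s_bg^{-1}.
\]
Each of these depends only on the coset $gG_b$. Put
\[
P=P_1P_2\cdots P_r,\qquad X=X_1X_2\cdots X_r,\qquad M=P\otimes X.
\]
By \eqref{E2.0.1}, $P$ is a $G$-stable subalgebra of $A$ and $X$ is a
finite dimensional $G$-stable graded subspace. We let $G$ act
diagonally on $M$, and let $P$ act by left multiplication on the first
factor. Multiplication $\mu:M\to A$ commutes with both actions.

\begin{lemma}
\label{lem2.2}
The map $\mu$ has a $kG$-linear section. In particular $\mu(M)=A$ and
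$\mu(M^G)=A^G$.
\end{lemma}

\begin{proof}
Make $A\otimes A$ into an associative algebra by
\[
(u\otimes v)(u'\otimes v')=\chi(|v|,|u'|)\,uu'\otimes vv'.
\]
By \eqref{E2.0.1}, multiplication $A\otimes A\to A$ is an algebra map,
and $A\otimes A$ itself satisfies \eqref{E2.0.1} for the multidegree
$|u\otimes v|=|u|+|v|$. By Lemma \ref{lem2.1} the diagonal action of
$G$ is by algebra automorphisms.

Define a linear map $s:A\to A\otimes A$ by
\[
s(a_1a_2\cdots a_r)=s_1(a_1)s_2(a_2)\cdots s_r(a_r)
\qquad (a_b\in S_b).
\]
Its image lies in $M$, and $\mu s$ is the identity. If $a_b$ is
homogeneous, then $a_b$ and $s_b(a_b)$ have the same multidegree. Thus
reordering the factors multiplies $a_1\cdots a_r$ and
$s_1(a_1)\cdots s_r(a_r)$ by the same scalar, and the formula for $s$
remains valid with the blocks in any order. For $g\in G$ we obtain
\[
s\big(g(a_1)\cdots g(a_r)\big)
=s_{g1}(ga_1)\cdots s_{gr}(ga_r)
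=g\big(s_1(a_1)\cdots s_r(a_r)\big),
\]
so $s$ is $kG$-linear.
\end{proof}

Let $I$ be the set of the $n$ indices $(b,j)$. Then $P$ is a skew
polynomial ring in the elements $f_i$ for $i\in I$, and $G$ permutes
these elements. Fix an order on $I$, and let $f^\alpha$ be the ordered
monomial with exponent $\alpha\in\mathbb N^I$. For $J\subset I$ let
$1_J\in\mathbb N^I$ be the indicator function of $J$. If $O$ is a
$G$-orbit in $I$, let $m_O=|O|$ and let $d_O$ be the common degree of
the $f_i$ with $i\in O$. Then
\begin{equation}
\label{E2.2.1}\tag{E2.2.1}
m_Od_O=|G|,\qquad \sum_Om_O=n,
\end{equation}
and the top degree of $X$ is $\sum_Om_O(d_O-1)$.

\begin{lemma}
\label{lem2.3}
Let $J\subset O$, and let $g\in G$ satisfy $gJ=J$. Then
$gf^{1_J}=\pm f^{1_J}$. If $gf^{1_J}\neq f^{1_J}$, then $m_O\geq 2$,
$|G|$ is even, $\ch k\neq 2$, and some $q_{ij}$ equals $-1$.
\end{lemma}

\begin{proof}
Up to a nonzero scalar, $f^{1_J}$ is a product of monomials
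$u=f_if_{gi}\cdots f_{g^{l-1}i}$, one for each cycle of $g$ on $J$,
where $l$ is the length of the cycle. Let $b$ be the block of $i$, and
put $\xi_a=\chi(g^ab,b)$. Then
\[
gu=f_{gi}\cdots f_{g^{l-1}i}f_i=(\xi_1\cdots\xi_{l-1})^{d_O^2}\,u.
\]
Since $\chi$ is $G$-invariant and $g^lb=b$, we have
$\xi_{l-a}=\chi(b,g^ab)=\xi_a^{-1}$. So $\xi_1\cdots\xi_{l-1}$ is $1$
if $l$ is odd, and is $\xi_{l/2}=\pm 1$ if $l$ is even. Both statements
follow.
\end{proof}

Put $e_O=1$ if for every $J\subset O$ the stabilizer of $J$ fixes
$f^{1_J}$, and put $e_O=2$ otherwise. In either case the stabilizer of
$J$ fixes $f^{e_O1_J}$, by Lemma \ref{lem2.3}. Taking one orbit sum for
each $G$-orbit of $j$-element subsets of $O$, and adding, we obtain
invariants
\[
\theta_{O,j}=\sum_{J\subset O,\ |J|=j}c_Jf^{e_O1_J}\in P^G
\qquad (1\leq j\leq m_O)
\]
in which every $c_J$ is a nonzero scalar. Note that
$\deg\theta_{O,j}\leq e_O|G|$. Let $C$ be the subalgebra of $A^G$
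generated by these $n$ elements. They need not commute, and we will not
need to know their relations.

The next two lemmas adapt the leading term arguments of Garsia--Stanton
\cite{GS} and G\"obel \cite{Go} for permutation groups. The
\emph{shape} of $\alpha\in\mathbb N^I$ is the family
$\lambda=(\lambda^O)$, where $\lambda^O$ lists the values of $\alpha$
on $O$ in weakly decreasing order. Shapes form a free commutative
monoid $\Lambda$. Its basis consists of the shapes $\omega_{O,j}$ of
the $1_J$ with $J\subset O$ and $|J|=j\geq 1$. Concatenate the
$\lambda^O$ in a fixed order, and order $\Lambda$ lexicographically.
This is a well-ordering compatible with addition. We have
\[
M=\bigoplus_{\lambda\in\Lambda}M_\lambda,\qquad
M_\lambda=\bigoplus_{\alpha\text{ of shape }\lambda}
kf^\alpha\otimes X,
\]
and each $M_\lambda$ is a graded $kG$-submodule of dimension at most
$n!\dim X$.

\begin{lemma}
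\label{lem2.4}
Let $\theta=\theta_{O,j}$, let $\lambda\in\Lambda$, and put
$\lambda'=\lambda+e_O\omega_{O,j}$.
\begin{enumerate}
\item
$\theta M_\lambda\subset\bigoplus_{\nu\leq\lambda'}M_\nu$.
\item
The component $\bar\theta:M_\lambda\to M_{\lambda'}$ of multiplication
by $\theta$ is $kG$-linear and injective.
\item
If $j=m_O$ or $\lambda^O_j>\lambda^O_{j+1}$, then $\bar\theta$ is
bijective.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $e=e_O$. Let $\alpha$ have shape $\lambda$, and let $J\subset O$
have $j$ elements.

(1) For each $a$, the sum of the $a$ largest values of $\alpha+e1_J$ on
$O$ is at most $\lambda^O_1+\cdots+\lambda^O_a+e\min\{a,j\}$. Hence the
shape of $\alpha+e1_J$ is at most $\lambda'$.

(2) Call $J$ a \emph{top set} for $\alpha$ if $\alpha_i\geq\alpha_{i'}$
for all $i\in J$ and $i'\in O\setminus J$. If $J$ is a top set, then
$\alpha+e1_J$ has shape $\lambda'$. Conversely, if $\alpha+e1_J$ has
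shape $\lambda'$, comparing sums of squares gives
$\sum_{i\in J}\alpha_i=\lambda^O_1+\cdots+\lambda^O_j$, so $J$ is a top
set. Therefore
\[
\bar\theta(f^\alpha\otimes v)
=\sum_{J\text{ a top set for }\alpha}
c_{\alpha,J}\,f^{\alpha+e1_J}\otimes v,
\qquad c_{\alpha,J}\in k^\times .
\]
An exponent $\alpha'$ of shape $\lambda'$ has exactly one top set of
size $j$, and so it comes from exactly one pair $(\alpha,J)$. Every
$\alpha$ has at least one top set. Thus $\bar\theta$ is injective. It
is $kG$-linear because $\theta$ is invariant and the $M_\nu$ are
$G$-stable.

(3) In this case each $\alpha$ of shape $\lambda$ has exactly one top
set of size $j$, so $\alpha\mapsto\alpha'$ is a bijection.
\end{proof}

Call $\lambda=\sum a_{O,j}\omega_{O,j}$ \emph{reduced} if, for every
$O$, we have $a_{O,j}\leq e_O$ for $j<m_O$ and $a_{O,m_O}\leq e_O-1$.

\begin{lemma}
\label{lem2.5}
Regard $M$ and $M^G$ as left $C$-modules.
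\begin{enumerate}
\item
$M$ is generated by the $M_\lambda$, and $M^G$ by the $M_\lambda^G$,
with $\lambda$ reduced.
\item
$M$ is noetherian.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $M^G=\bigoplus_\lambda M_\lambda^G$. A shape $\lambda'$
that is not reduced can be written as $\lambda+e_O\omega_{O,j}$ with
$\lambda$ as in Lemma \ref{lem2.4}(3). Then $\bar\theta$ is an
isomorphism of $kG$-modules, so each $w'\in M_{\lambda'}^G$ equals
$\bar\theta w$ for some $w\in M_\lambda^G$. The difference
$w'-\theta_{O,j}w$ lies in $\bigoplus_{\nu<\lambda'}M_\nu^G$. The claim
for $M^G$ follows by induction on $\lambda'$, and the same argument
applies to $M$.

(2) For a $C$-submodule $N\subset M$, let $L_\lambda(N)$ be the
projection of $N\cap\bigoplus_{\nu\leq\lambda}M_\nu$ to $M_\lambda$.
By Lemma \ref{lem2.4}(1,2), $L_\lambda(N)$ embeds in
$L_{\lambda+e_O\omega_{O,j}}(N)$. So each of the finitely many sets
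\[
U_a(N)=\{\lambda\mid\dim L_\lambda(N)\geq a\},
\qquad 1\leq a\leq n!\dim X,
\]
is stable under adding elements of the submonoid
$\Lambda_0\cong\mathbb N^n$ generated by the $e_O\omega_{O,j}$. Since
$\Lambda$ is a finite union of translates of $\Lambda_0$, Dickson's
lemma shows that such subsets satisfy the ascending chain condition.
Hence, in an ascending chain of submodules, all the spaces $L_\lambda$
become constant from some one point on. Finally, if $N\subset N'$ and
$L_\lambda(N)=L_\lambda(N')$ for all $\lambda$, then $N=N'$, because
$\Lambda$ is well-ordered.
\end{proof}

\begin{theorem}[Symonds's bound for $\kqx^G$]
\label{thm2.6}
Let $k$ be any field, let $A=\kqx$ with $n\geq 2$, and let
$G\neq\{1\}$ be a finite subgroup of $\Aut(A)$.
\begin{enumerate}
\item
$A^G$ is noetherian, and $A$ is a finitely generated $A^G$-module on
each side.
\item
$\beta(A^G)\leq n(\frac32|G|-1)$.
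\item
If $\ch k=2$, or $|G|$ is odd, or no $q_{ij}$ equals $-1$, then
$\beta(A^G)\leq n(|G|-1)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $k$ is infinite.

(1) By Lemmas \ref{lem2.2} and \ref{lem2.5}(2), $A$ is a noetherian
left $C$-module. Since $C\subset A^G\subset A$, the left-hand
statements follow. For the right-hand statements apply this to
$A^{\mathrm{op}}$, which is again a skew polynomial ring.

(2,3) By Lemmas \ref{lem2.2} and \ref{lem2.5}(1), $A^G$ is generated as
a left $C$-module by the spaces $\mu(M_\lambda^G)$ with $\lambda$
reduced. For such $\lambda$ the entries of $\lambda^O$ add up to at
most $e_O\binom{m_O}{2}+(e_O-1)m_O$. Adding the top degree of $X$, we
see that $M_\lambda$ lies in degrees at most $\sum_ON_O$, where
\[
N_O=d_O\Big(e_O\binom{m_O}{2}+(e_O-1)m_O\Big)+m_O(d_O-1)
=m_O\Big(\frac{e_O(|G|+d_O)}{2}-1\Big).
\]
If $e_O=1$, then $N_O\leq m_O(|G|-1)$. If $e_O=2$, then $m_O\geq 2$ by
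Lemma \ref{lem2.3}, so $d_O\leq|G|/2$ and
$N_O\leq m_O(\frac32|G|-1)$. Now \eqref{E1.1.1} and \eqref{E2.2.1} give
\[
\beta(A^G)\leq\max\{2|G|,\ n(\tfrac32|G|-1)\}=n(\tfrac32|G|-1).
\]
Under the hypothesis of (3) every $e_O$ is $1$ by Lemma \ref{lem2.3},
and we get $\beta(A^G)\leq\max\{|G|,\,n(|G|-1)\}=n(|G|-1)$.
\end{proof}

\begin{example}
\label{ex2.7}
The hypothesis in part (3) cannot be dropped. Let $\ch k=0$, $n=2$ and
$q_{12}=-1$, and let $G$ be generated by the interchange of $x_1$ and
$x_2$. Then $\beta(A^G)=3$ by \cite[Example 3.1]{KKZ2}, which exceeds
$n(|G|-1)=2$, as noted in \cite{Ki}. The bound in part (2) is $4$.
\end{example}

\section{Lower bound for the algebra generators}
\label{sec3}

In this section $\ch k=p>0$. If an automorphism translates elements
$N_i$ by invariants $F_i$, then a combination $\sum c_iN_i$ with
invariant coefficients is fixed exactly when $(c_i)$ is a syzygy of the
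$F_i$. This device is familiar from actions of the additive group, for
instance in Roberts's counterexample to Hilbert's fourteenth problem
\cite{Ro}. For a linear action on a commutative ring, the norm
$y^p-a^{p-1}y$ is fixed by the transvection $y\mapsto y+a$. We will see
that when $y$ and $a$ do not commute the norm is translated, and by an
element that we can prescribe.

Let $R=k[t,x_1,\ldots,x_s]$ be a commutative polynomial ring, and let
$\varphi=(\ell_{ji})$ be an $l\times m$ matrix of linear forms in $R$.
Form the commutative polynomial ring
\[
S=R[\,h_j,\ a_{i,u}\mid 1\leq j\leq l,\ 1\leq i\leq m,\
1\leq u\leq p-1\,],
\]
with all variables in degree one. Put $a_i=a_{i,1}$ and
$F_i=\sum_j\ell_{ji}h_j$. Let $\delta_i$ be the $R$-linear derivation
of $S$ with
\[
\delta_i(a_{i,u})=t\,a_{i,u+1}\quad(u<p-1),\qquad
\delta_i(a_{i,p-1})=F_i,
\]
which vanishes on all the other variables. Evaluating on the variables
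shows that the $\delta_i$ commute and that
\begin{equation}
\label{E3.0.1}\tag{E3.0.1}
\delta_i^{p-1}(a_i)=t^{p-2}F_i,\qquad \delta_i^p=0.
\end{equation}
Define the iterated Ore extension
\[
A(\varphi)=S[y_1;\delta_1]\cdots[y_m;\delta_m],
\]
in which the $y_i$ have degree one, commute with one another, and
satisfy $y_iv-vy_i=\delta_i(v)$ for $v\in S$.

\begin{lemma}
\label{lem3.1}
Let $A=A(\varphi)$.
\begin{enumerate}
\item
$A$ is a Koszul quantum polynomial ring of dimension $s+1+l+pm$, and
the $p$th power of each variable is central.
\item
There is an element $g\in\Aut(A)$ of order $p$ that fixes $S$ and sends
$y_i$ to $y_i+a_i$.
\item
The elements $N_i=y_i^p-a_i^{p-1}y_i$ satisfy $gN_i=N_i+t^{p-2}F_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Each $\delta_i$ raises degrees by one, so the Ore extension is
graded. A $p$th power in $S$ is killed by every derivation, and the
commutator with $y_i^p$ acts on $S$ as $\delta_i^p=0$.

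(2) For $v\in S$ we have $[y_i+a_i,v]=\delta_i(v)$. For $i\neq i'$ we
have $[y_i+a_i,y_{i'}+a_{i'}]=\delta_i(a_{i'})-\delta_{i'}(a_i)=0$. So
$g$ respects the relations. Its order is $p$ because
$g^e(y_i)=y_i+ea_i$.

(3) The elements $\delta_i^e(a_i)$ commute with one another, so
Jacobson's formula for the $p$th power of a sum \cite[Section V.7]{Ja}
reads
\[
(y_i+a_i)^p=y_i^p+a_i^p+\delta_i^{p-1}(a_i).
\]
Subtract $a_i^{p-1}(y_i+a_i)$ and use \eqref{E3.0.1}.
\end{proof}

Give $A=A(\varphi)$ a second grading, by \emph{weight}, in which $R$
has weight $0$ and $y_i$, $a_{i,u}$, $h_j$ have weights $1$, $u$, $p$
respectively. The relations are homogeneous for the weight, and $g$
preserves it. Setting all $a_{i,u}$ and $h_j$ equal to zero defines a
homomorphism
\[
\rho:A\longrightarrow R[y_1,\ldots,y_m]
\]
onto a commutative polynomial ring, and $\rho$ respects both gradings.
Let $H=\langle g\rangle$, and let $K\subset R^m$ be the kernel of
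$\varphi$, graded by the degree of the entries.

\begin{lemma}
\label{lem3.2}
With this notation:
\begin{enumerate}
\item
$\rho(A^H)\subset R[y_1^p,\ldots,y_m^p]$.
\item
The weight $p$ part of $\rho(A^H)$ is
$\{\sum_ic_iy_i^p\mid(c_1,\ldots,c_m)\in K\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Setting the $h_j$ and the $a_{i,u}$ with $u\geq 2$ equal to zero
gives an $H$-equivariant homomorphism from $A$ onto the commutative
polynomial ring $R[y_1,\ldots,y_m,a_1,\ldots,a_m]$. Let $W(y,a)$ be the
image of $w\in A^H$. Then $W(y+a,a)=W(y,a)$. Comparing the terms that
are linear in $a$ gives
$\sum_ia_i\,\partial W(y,0)/\partial y_i=0$. So
$\rho(w)=W(y,0)$ is killed by every $\partial/\partial y_i$, and it is
a polynomial in the $y_i^p$.

(2) For $c=(c_i)\in R^m$, Lemma \ref{lem3.1}(3) gives
\begin{equation}
\label{E3.2.1}\tag{E3.2.1}
(g-1)\sum_ic_iN_i=t^{p-2}\sum_j(\varphi c)_j\,h_j .
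\end{equation}
If $c\in K$, then $\sum c_iN_i$ is an invariant whose image under
$\rho$ is $\sum c_iy_i^p$.

Conversely let $w\in A^H$ have weight $p$. By (1),
$\rho(w)=\sum c_iy_i^p$ for some $c\in R^m$. Write
\[
w'=w-\sum_ic_iN_i=\sum_{\alpha\in\mathbb N^m}v_\alpha y^\alpha
\qquad(v_\alpha\in S).
\]
Since $\rho(w')=0$, each $v_\alpha$ lies in the ideal of $S$ generated
by the $a_{i,u}$ and the $h_j$. For $\alpha\neq 0$ the weight of
$v_\alpha$ is less than $p$, so $v_\alpha$ involves no $h_j$. It
therefore lies in the ideal $\mathfrak a$ of $S$ generated by the
$a_{i,u}$. As $g$ fixes $S$,
\[
(g-1)w'=\sum_{\alpha\neq 0}v_\alpha\,(g-1)(y^\alpha)
\ \in\ \mathfrak aA=\bigoplus_\alpha\mathfrak a\,y^\alpha .
\]
On the other hand $(g-1)w'$ is the negative of \eqref{E3.2.1}, which
lies in $R[h_1,\ldots,h_l]$. This subring meets $\mathfrak aA$ in zero.
Hence $\varphi c=0$.
\end{proof}

\begin{proposition}
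\label{pro3.3}
If the $R$-module $K$ has a minimal generator of degree $e$, then
$\beta(A(\varphi)^H)\geq e+p$.
\end{proposition}

\begin{proof}
Let $B$ be the factor ring of $\rho(A^H)$ by the ideal spanned by the
elements of weight greater than $p$. By Lemma \ref{lem3.2}, $B$ is the
trivial extension $R\oplus K$, with $K^2=0$ and with the degrees in $K$
raised by $p$. Thus $B_+/B_+^2=R_1\oplus K/R_+K$ is nonzero in degree
$e+p$. Since $B$ is a graded factor ring of $A^H$, the result follows.
\end{proof}

\begin{theorem}
\label{thm3.4}
There is an absolute constant $c>0$ with the following property. Let
$G$ be a finite group whose order is divisible by $p=\ch k$, and let
$n\geq|G|/c$. Then $G$ acts faithfully by graded automorphisms on a
Koszul quantum polynomial ring $A$, of dimension $n$ and central degree
at most $p$, in such a way that
\[
\beta(A^G)\geq 2^{2^{cn/|G|}}.
\]
\end{theorem}

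\begin{proof}
Let $c_0$ be the constant in Proposition \ref{pro5.2} of the Appendix.
Put $c=1/(4c_0)$ and $r=\lfloor n/(2c_0|G|)\rfloor$, so that
$r\geq cn/|G|\geq 1$. Let $\varphi$ be the matrix which that
proposition provides for $r$, and let $T=A(\varphi)$. The dimension of
$T$ is at most $(p+2)c_0r\leq 2pc_0r$, and $\beta(T^H)\geq 2^{2^r}$ by
Proposition \ref{pro3.3}.

Identify $H$ with a subgroup of $G$ of order $p$, and choose left coset
representatives $g_1=1,g_2,\ldots,g_u$. Let
$T'=T^{(1)}\otimes\cdots\otimes T^{(u)}$ be the tensor product of $u$
copies of $T$. For $\gamma\in G$ with $\gamma g_i=g_jh$ and $h\in H$,
let $\gamma$ send $v^{(i)}$ to $(hv)^{(j)}$ for $v\in T$. This defines
a faithful action of $G$ on $T'$. The dimension of $T'$ is at most
$2c_0|G|r\leq n$. Let $A$ be obtained from $T'$ by adjoining enough
central $G$-fixed variables to reach dimension $n$. Then $A$ is a
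graded iterated Ore extension in which the $p$th powers of the
variables are central.

Let $\pi:A\to T$ be the homomorphism that is the identity on $T^{(1)}$
and kills all other variables. It is $H$-equivariant, so
$\pi(A^G)\subset T^H$. For $v\in T^H_+$ the element $\sum_iv^{(i)}$ is
$G$-invariant and maps to $v$. Hence $\pi(A^G)=T^H$, and
$\beta(A^G)\geq\beta(T^H)\geq 2^{2^r}$.
\end{proof}

\begin{example}
\label{ex3.5}
Let $p=2$ and put $y_i'=y_i+a_i$. Then $A(\varphi)$ is generated by the
central subring $R[h_1,\ldots,h_l]$ and the elements $y_i,y_i'$. The
relations are
\[
y_iy_i'+y_i'y_i=F_i\qquad(1\leq i\leq m),
\]
together with the commutation of all other pairs of variables. The
involution $g$ interchanges $y_i$ and $y_i'$. So doubly exponential
degrees occur for a permutation action of a group of order two. For a
commutative polynomial ring, G\"obel's bound for permutation actions is
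$\max\{n,\binom n2\}$ in every characteristic \cite{Go}.
\end{example}

\section{Upper bound for algebras of bounded central degree}
\label{sec4}

We now show that the growth in Theorem \ref{thm3.4} is the worst
possible for algebras of bounded central degree, up to the constant in
the top exponent. Two known results are needed. The first is a special
case of a lemma of Kirkman, Kuzmanovich and Zhang, which holds over any
field.

\begin{lemma}\cite[Lemma 2.1]{KKZ2}
\label{lem4.1}
Let $A$ be a quantum polynomial ring of dimension $n$ that is finitely
generated as a right module over a commutative polynomial subring $C$
in $n$ variables of degree $L$. Then $A$ is a free $C$-module. If
$B\supset C$ is a graded subalgebra that is a direct summand of $A$ as
a graded right $B$-module, then $\beta(B)\leq\max\{L,\,n(L-1)\}$.
\end{lemma}

\begin{lemma}[Hermann's bound]\cite[Theorem 3.2]{As}
\label{lem4.2}
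Consider a matrix with $m$ rows whose entries are polynomials of degree
at most $d$ in $n$ commuting variables over a field. Its kernel is
generated by vectors with entries of degree at most $(2md)^{2^n}$.
\end{lemma}

\begin{theorem}
\label{thm4.3}
Let $A$ be a quantum polynomial ring of dimension $n$ and central
degree at most $D$. Let $G\neq\{1\}$ be a finite subgroup of $\Aut(A)$,
and put $L=(D|G|)!$. Then $A^G$ is noetherian and
\[
\beta(A^G)\leq L^{(n+1)2^{n+1}}.
\]
If $|G|\neq 0$ in $k$, then $\beta(A^G)\leq nL$.
\end{theorem}

\begin{proof}
We may assume that $k$ is infinite, by adjoining an indeterminate to
it. A central homogeneous element $z$ of degree at most $D$ is a root
of $\prod_{g\in G}(Y-gz)$. The coefficients of this polynomial are
central homogeneous invariants of degree at most $D|G|$, and each one
of positive degree has a power of degree $L$. So $A$ is finite over a
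subalgebra generated by finitely many central invariants of degree $L$.
By Noether normalization, $A$ is finite over a central polynomial ring
$C=k[z_1,\ldots,z_n]\subset A^G$ with $\deg z_i=L$. The number of
variables is $n$ because $A$ has Gelfand--Kirillov dimension $n$. In
particular $A^G$ is a finite $C$-module, hence noetherian. If
$|G|\neq 0$ in $k$, then $A^G$ is a direct summand of $A$, and the last
statement follows from Lemma \ref{lem4.1}.

In general $A$ is free over $C$ by Lemma \ref{lem4.1}. A homogeneous
basis has generating function $(1-t^L)^n/(1-t)^n$, so it consists of
$L^n$ elements of degree at most $n(L-1)$. The fixed subring is the
kernel of the $C$-linear map
\[
A\longrightarrow A^{\oplus|G|},\qquad a\mapsto(ga-a)_{g\in G}.
\]
The matrix of this map has $|G|L^n$ rows, and its entries have degree
at most $n$ as polynomials in the $z_i$. Since $2\leq|G|\leq L$, we
have $2n|G|L^n\leq L^{2n+1}$. By Lemma \ref{lem4.2}, $A^G$ is generated
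as a $C$-module in degrees at most
\[
L\cdot L^{(2n+1)2^n}+nL\ \leq\ L^{(2n+1)2^n+2}
\ \leq\ L^{(n+1)2^{n+1}}.
\]
Now apply \eqref{E1.1.1}.
\end{proof}

In the situation of Theorem \ref{thm4.3}, the local cohomology of $A^G$
can be computed over the central subring $C$ \cite[Theorem 8.3]{AZ}.
Thus the Castelnuovo--Mumford regularity of the algebra $A^G$, as used
in \cite{KWZ}, is its regularity $\reg A^G$ as a $C$-module.

\begin{corollary}
\label{cor4.4}
Let $\ch k=p>0$. Fix a finite group $G\neq\{1\}$ and an integer
$D\geq p$. For large $n$, let $b(n)$ be the maximum of $\beta(A^G)$
over all faithful graded actions of $G$ on quantum polynomial rings of
dimension $n$ and central degree at most $D$.
\begin{enumerate}
\item
If $p$ does not divide $|G|$, then $b(n)=O(n)$.
\item
If $p$ divides $|G|$, then $\log\log b(n)=\Theta(n)$.
\item
For large $n$, the algebras of Theorem \ref{thm3.4} satisfy
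\[
\reg A^G\geq 2^{2^{cn/|G|}}-n\,(p|G|)!.
\]
\end{enumerate}
\end{corollary}

\begin{proof}
(1,2) Combine Theorems \ref{thm3.4} and \ref{thm4.3}.

(3) Regularity is unchanged by extension of $k$. Take $C$ as in the
proof of Theorem \ref{thm4.3}, with $L=(p|G|)!$. Theorem
\ref{thm1.2}(1) and \eqref{E1.1.1} give
$\beta(A^G)\leq\max\{L,\,\reg A^G+nL\}$, and $\beta(A^G)>L$ once $n$ is
large.
\end{proof}

The question in \cite{KWZ} is stated for AS Gorenstein algebras. The
following elementary example shows that in that generality a modular
fixed subring need not be finitely generated.

\begin{example}
\label{ex4.5}
Let $\ch k=p>0$, and suppose that $q\in k^\times$ is not a root of
unity. The algebra $T=k\langle x,y\rangle/(yx-qxy,\,x^2)$ is noetherian
and AS Gorenstein, being a quantum plane modulo a regular normal
element. It has an automorphism $g$ of order $p$ with $gx=x$ and
$gy=y+x$. For $i\geq 1$ this automorphism fixes $xy^{i-1}$, and
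\[
g(y^i)=y^i+(1+q+\cdots+q^{i-1})\,xy^{i-1}\neq y^i.
\]
So $T^{\langle g\rangle}=k\oplus xk[y]$. Its ideal of elements of
positive degree is infinite dimensional and has square zero, whence
$\beta(T^{\langle g\rangle})=\infty$.
\end{example}

\begin{question}
\label{que4.6}
Let $G$ be a finite group of graded automorphisms of an arbitrary
quantum polynomial ring $A$, with $\ch k$ dividing $|G|$. Is $A^G$
finitely generated? If it is, is $\beta(A^G)$ bounded by a function of
$|G|$ and the dimension of $A$?
\end{question}

\section{Appendix}
\label{sec5}

Here we construct the matrices used in Theorem \ref{thm3.4}. It is well
known that the ideals of Mayr and Meyer have syzygies of doubly
exponential degree \cite{BS,Ko}. We need a version for matrices of
linear forms, of linear size and over an arbitrary field, and we derive
it directly from the original result on semigroups.

\begin{theorem}\cite[Section 6]{MM}
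\label{thm5.1}
There is a constant $c_1$ such that for each $r\geq 1$ there is a
commutative semigroup presentation, with generators $x_1,\ldots,x_s$
and relations $u_i\equiv v_i$, that has the following properties.
\begin{enumerate}
\item
There are at most $c_1r$ generators and at most $c_1r$ relations, and
the words $u_i$ and $v_i$ have length at most $c_1$.
\item
Exactly two of the words congruent to $x_1x_3$ involve $x_1$ or $x_2$,
namely $x_1x_3$ and $x_2x_3x_4^e$, where $e=2^{2^r}$.
\end{enumerate}
\end{theorem}

\begin{proposition}
\label{pro5.2}
There is a constant $c_0$ such that, for every field $k$ and every
$r\geq 1$, there is a matrix $\varphi$ of linear forms in
$R=k[t,x_1,\ldots,x_s]$ with the following properties. The numbers of
rows, of columns and of variables are each at most $c_0r$, and
$\ker\varphi$ has a minimal generator of degree at least $2^{2^r}$.
\end{proposition}

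\begin{proof}
Use the notation of Theorem \ref{thm5.1}, and consider the following
equation over $k[x_1,\ldots,x_s]$ in the unknowns $w_i$:
\begin{equation}
\label{E5.2.1}\tag{E5.2.1}
x_1x_3\,w_1+x_2\,w_2+\sum_i(u_i-v_i)\,w_{i+2}=0.
\end{equation}
The binomial $x_1x_3-x_2x_3x_4^e$ lies in the ideal generated by the
$u_i-v_i$, so there is a solution with $w_1=1$. Let $\varepsilon$ be
the linear functional that adds up the coefficients of all monomials
congruent to $x_1x_3$. It vanishes on this ideal. Applying
$\varepsilon$ to \eqref{E5.2.1} and using Theorem \ref{thm5.1}(2), we
find that in any solution the constant term $w_1(0)$ is the negative of
the coefficient of $x_3x_4^e$ in $w_2$. Therefore
\begin{equation}
\label{E5.2.2}\tag{E5.2.2}
\deg w_2<e\quad\Longrightarrow\quad w_1(0)=0.
\end{equation}

Next we make the coefficients linear. Expand the left side of
\eqref{E5.2.1} as a sum of terms $\pm x_{j_1}\cdots x_{j_a}w_i$. For
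each term introduce new unknowns $w^{(1)},\ldots,w^{(a)}$ and new
equations
\[
w^{(1)}=x_{j_1}w_i,\qquad w^{(b)}=x_{j_b}w^{(b-1)}\quad(2\leq b\leq a),
\]
and replace the term by $\pm w^{(a)}$. By Theorem \ref{thm5.1}(1) the
new system has $O(r)$ equations and $O(r)$ unknowns. Its coefficients
have degree at most one, and forgetting the new unknowns identifies its
solutions with those of \eqref{E5.2.1}. Let $\varphi$ be the matrix of
this system, with each constant entry $\xi$ replaced by $\xi t$.

Setting $t=1$ maps $\ker\varphi$ to the solution module of the system.
This map is onto, since any solution can be homogenized to a common
degree. If $\ker\varphi$ were generated in degrees less than $e$, then
by \eqref{E5.2.2} the solution module would be generated by solutions
with $w_1(0)=0$. Every solution would then have $w_1(0)=0$, which
contradicts the existence of a solution with $w_1=1$.
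\end{proof}

\end{document}
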